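\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}[1]{$(\mathrm H_{#1})$}
\newcommand{\cT}[1]{$(\mathrm T_{#1})$}
\newcommand{\cR}[1]{$(\mathrm R_{#1})$}
\newcommand{\cM}[1]{$(\mathrm M_{#1})$}

\begin{document}

\title[Potentials admitting $W^{1,q}$-estimates]{Necessary and sufficient conditions on the potential for $W^{1,q}$-estimates for quasi-linear equations of Schr\"odinger type}
\author{Claude}
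\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J10, 35J92; Secondary 35B65, 31C45}
\keywords{Schr\"odinger operator; $p$-Laplacian; gradient estimate; Wolff potential}

\begin{abstract}
For all $1<p<q<\infty$ we determine the potentials $V\in A_\infty$ for which solutions of $-\dv\ba(x,Du)+tV|u|^{p-2}u=-\dv(|F|^{p-2}F)$ satisfy local or global $L^q$ gradient estimates with constants independent of $t>0$. The criteria involve only averages of $V$ over cubes: they concern the fractional maximal function of $V$, stopped when its Wolff potential reaches a given level. They hold for coefficients with small BMO semi-norm in Reifenberg flat domains, and replace the sufficient reverse H\"older conditions of Lee and Ok by necessary and sufficient ones.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the interior and boundary $L^q$-integrability of the gradient of solutions to
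\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
-\dv\ba(x,Du)+tV|u|^{p-2}u&=&-\dv(|F|^{p-2}F)&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $1<p<\infty$, $\Omega\subset\R^n$ is bounded and open, $n\ge2$, $V\ge0$, and $t>0$ is a coupling constant. The Carath\'eodory field $\ba$ is differentiable in $\xi\ne0$ and satisfies
\begin{equation}\label{str}
|\ba(x,\xi)|+|D_\xi\ba(x,\xi)||\xi|\le L|\xi|^{p-1},\qquad
D_\xi\ba(x,\xi)\zeta\cdot\zeta\ge\nu|\xi|^{p-2}|\zeta|^2
\end{equation}
with $0<\nu\le1\le L$. Consequently
\begin{equation}\label{mono}
(\ba(x,\xi)-\ba(x,\zeta))\cdot(\xi-\zeta)\ge c^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2 .
\end{equation}
Solutions and test functions are taken in $W^{1,p}_0(\Omega)\cap L^p(\Omega,V\,dx)$. For $F\in L^p$, monotone operator theory provides a unique weak solution.

The usual hypothesis on the potential is $V\in\B_\gamma$ for some $\gamma>1$, which means that $(\fint_BV^\gamma)^{1/\gamma}\le K\fint_BV$ for all balls $B\subset\R^n$. Put $\gamma^*=n\gamma/(n-\gamma)$ if $\gamma<n$, and $\gamma^*=\infty$ otherwise. For $-\Delta+V$ in $\R^n$, Shen \cite{Sh1} proved the gradient estimate up to the exponent $\gamma^*$ when $\gamma\ge n/2$. He later treated doubling measures with a scale invariant Kato condition \cite{Sh2}. Auscher and Ben Ali \cite{AB} reached $\max\{2\gamma,\gamma^*\}$ for every $\gamma>1$.

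The nonlinear theory was started by Lee and Ok \cite{LO2}. For $\gamma\ge n/p$ they estimated $Du$ in $L^q$ for $p\le q<\gamma^*(p-1)$, and $V^{1/p}u$ for $p\le q<p\gamma$, on balls that are small in terms of $\|V\|_{L^\gamma}$. In \cite{LO3}, which also allows other powers of $u$, they removed the restriction on the radius, removed the potential from the right-hand side of the gradient estimate, and lowered $\gamma$. The range for the gradient remained $q<\gamma^*(p-1)$. Lorentz estimates are given in \cite{TNN}, and a global estimate under a Lebesgue integrability assumption on $V$ is given in \cite{TTD}.

The reverse H\"older exponent does not determine the true range of $q$. For instance, if $n=3$, $p=2$ and $V=|x_1|^{-1/2}$, then \cite{LO2,LO3} give $q<6$, while we shall see that every finite $q>2$ is admissible. Our aim is to find the exact range for each potential in $A_\infty=\bigcup_{\gamma>1}\B_\gamma$. The class $\B_\gamma$ and its constant are unchanged by $V\mapsto tV$, and we accordingly ask for estimates that are uniform in $t$. We characterize the local estimates of \cite{LO2}, the gradient estimate of \cite{LO3} for \eqref{eq}, and the global gradient estimate. No restriction on $\gamma$, $p$ or $q>p$ is needed, and endpoints are included. When $q>n$, all the gradient estimates turn out to be equivalent to
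\begin{equation}\label{intro}
\Big(\fint_P\big[M_1(V\chi_P)\big]^{\frac q{p-1}}\Big)^{\frac{p-1}q}\le K\ell_P\fint_PV\qquad\text{for all cubes }P,
\end{equation}
where $\ell_P$ is the side length and $M_1$ is the dyadic fractional maximal operator of order one. For smaller $q$ they are in general not equivalent to each other, and the global one is governed by a Hardy inequality. A Hardy inequality also enters the recent description by Wang, Yan and Yang \cite{WYY} of the weights for the linear Riesz transform when $\gamma\ge n/2$. There it involves the logarithmic gradient of a positive solution, whereas ours is computed directly from $V$.

The proof has three main parts. First, an approximate supremum of $|u|$ decays from scale to scale at a rate given by the Wolff potential of $V$. This is in the spirit of Kilpel\"ainen and Mal\'y \cite{KM} and of the Wiener estimates of Dal Maso and Mosco \cite{DM}. Second, we compare $u$, in measure only, with solutions of the equation without potential, and run a level set argument as in \cite{CP}. The comparison errors are summed by means of the decay and the Hardy inequality, with no loss in the exponent. Third, to prove necessity we bend $\ba$ on a bounded set of gradients. This produces exact solutions of \eqref{eq} that follow a prescribed profile $\varphi$ and have data $|F|\le c|D\varphi|$.

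Section~\ref{s2} states the results and Section~\ref{s3} collects the tools. Sections~\ref{s4} and~\ref{s5} contain the decay and comparison estimates. Sufficiency is proved in Section~\ref{s6} and necessity in Section~\ref{s7}.

\section{\bf Main result}\label{s2}

We write $\Omega_r(y)=\Omega\cap B_r(y)$, $(g)_E=\fint_Eg$ and $V(E)=\int_EV$. Cubes have sides parallel to the axes, and $\sigma Q$ is the concentric dilate of $Q$. The family $\D(P)$ consists of $P$ and all cubes obtained from it by repeated bisection. The assumptions on $\ba$ and $\Omega$ are those of \cite{LO2}.

\begin{definition}
The field $\ba$ is \emph{$(\delta,R)$-vanishing} if, for all balls $B$ of radius at most $R$,
\[
\fint_B\sup_{\xi\ne0}\frac{|\ba(x,\xi)-(\ba(\cdot,\xi))_B|}{|\xi|^{p-1}}\,dx\le\delta .
\]
For $\delta<1/8$, the domain $\Omega$ is \emph{$(\delta,R)$-Reifenberg flat} if for each $y\in\partial\Omega$ and $\rho\le R$ there is a unit vector $e$ with
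\[
B_\rho(y)\cap\{(x-y)\cdot e>\delta\rho\}\subset\Omega_\rho(y)\subset\{(x-y)\cdot e>-\delta\rho\}.
\]
\end{definition}

In such a domain, for $\rho\le R$,
\begin{equation}\label{dens}
|\Omega_\rho(y)|\ge c(n)^{-1}\rho^n\ \ (y\in\overline\Omega),\qquad |B_\rho(y)\setminus\Omega|\ge c(n)^{-1}\rho^n\ \ (y\in\partial\Omega).
\end{equation}

Throughout the paper $0\not\equiv V\in A_\infty$. Equivalently (see \cite[Chapter 9]{Gr}), there are $c_V,\theta>0$ such that, for all cubes $Q$ and measurable $E\subset Q$,
\begin{equation}\label{Ainf}
\frac{V(E)}{V(Q)}\le c_V\Big(\frac{|E|}{|Q|}\Big)^\theta,\qquad
\frac{|E|}{|Q|}\le c_V\Big(\frac{V(E)}{V(Q)}\Big)^\theta .
\end{equation}
For $Q\in\D(P)$ set
\[
\omega_Q=\big(\ell_Q^p(V)_Q\big)^{\frac1{p-1}},\qquad W(Q,P)=\sum_{T\in\D(P),\ T\supset Q}\omega_T .
\]
Thus $W(Q,P)$ is the part of the dyadic Wolff potential \cite{HW} of $V$ between $Q$ and $P$, both included. For $0<\lambda\le\infty$ we define the stopped maximal function
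\[
\M_{P,\lambda}(x)=\sup\Big\{\frac{\omega_Q}{\ell_Q}:\ x\in Q\in\D(P),\ W(Q,P)\le\lambda\Big\},\qquad\sup\emptyset=0 .
\]
Note that $\M_{P,\infty}^{p-1}=M_1(V\chi_P)$ on $P$, and that $\M_{P,\lambda}=0$ if $\lambda<\omega_P$.

\begin{definition}
We say that $V$ satisfies \cH q, \cT q or \cR q if there is $K$ such that the corresponding inequality holds for all cubes $P$ and all $0<\lambda<\infty$:
\begin{align}
\|\M_{P,\lambda}\,\varphi\|_{L^q(P)}&\le K\lambda\|D\varphi\|_{L^q(2P)}\quad\text{for all }\varphi\in W^{1,q}_0(2P),\tag{$\mathrm H_q$}\\
\Big(\fint_P\M_{P,\lambda}^q\Big)^{1/q}&\le K\big(\lambda\,(V)_P\big)^{1/p},\tag{$\mathrm T_q$}\\
\Big(\fint_P\M_{P,\infty}^q\Big)^{1/q}&\le K\omega_P/\ell_P .\tag{$\mathrm R_q$}
\end{align}
\end{definition}

Condition \cR q is \eqref{intro}. All three conditions, together with their constants, are invariant under $V\mapsto tV$.

Put $\Phi=|Du|+(tV)^{1/p}|u|$. We study the estimate
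\begin{equation}\label{loc}
\Big(\fint_{\Omega_r(x_0)}U^q\Big)^{1/q}\le c\Big(\fint_{\Omega_{4r}(x_0)}Y^p\Big)^{1/p}+c\Big(\fint_{\Omega_{4r}(x_0)}|F|^q\Big)^{1/q}
\end{equation}
in four cases:
\[
\begin{array}{c|c|c|c}
\text{case}&U&Y&\text{condition on }V\\ \hline
1&|Du|&|Du|+|u|/r&(\mathrm H_q)\\
2&|Du|&\Phi&(\mathrm H_q)\text{ and }(\mathrm T_q)\\
3&|Du|&|Du|&(\mathrm R_q)\\
4&\Phi&\Phi&V\in\B_{q/p}
\end{array}
\]
Cases 2 and 4 are the two forms of the estimate in the main theorem of \cite{LO2}. Case 3 is the gradient estimate of \cite{LO3}.

\begin{theorem}\label{main}
Let $1<p<q<\infty$ and $V\in A_\infty$, and fix one of the four cases.

\textup{(a)} Suppose that $V$ satisfies the condition of that case with constant $K$. There is $\delta=\delta(n,p,q,L,\nu)>0$ such that, if $\ba$ is $(\delta,R)$-vanishing and $\Omega$ is $(\delta,R)$-Reifenberg flat, then every weak solution of \eqref{eq} satisfies \eqref{loc} for all $x_0\in\overline\Omega$ and $0<r\le R/4$. The constant $c$ depends only on $n,p,q,L,\nu,c_V,\theta,K$. In particular it is independent of $t>0$.

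\textup{(b)} Conversely, suppose that there are a field $\ba$ satisfying \eqref{str} and constants $c$ and $\kappa\in(0,1/8]$ such that \eqref{loc} holds whenever $\Omega$ is a ball, of any radius $\varrho$, and
\[
t\varrho^p(V)_\Omega\le1,\qquad F\in L^\infty,\qquad x_0\in\overline\Omega,\qquad r\le\kappa\varrho .
\]
Then $V$ satisfies the condition of that case.
\end{theorem}

Part (a) applies to the $p$-Laplacian in all balls, with $R$ proportional to the radius. Hence each condition is necessary and sufficient. Part (b) uses only weak couplings, so the conditions remain necessary under a restriction on the radius like the one in \cite{LO2}.

\begin{corollary}\label{glob}
Let $1<p<q<\infty$ and $V\in A_\infty$. If \cH q holds and $\ba,\Omega$ are as in Theorem~\ref{main}\textup{(a)}, then
\begin{equation}\label{gl}
\|Du\|_{L^q(\Omega)}\le c\|F\|_{L^q(\Omega)}\qquad\text{for all }t>0,
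\end{equation}
where $c$ depends also on $\operatorname{diam}(\Omega)/R$. If $V\in\B_{q/p}$, one may replace $Du$ by $\Phi$. Conversely, if for some $\ba$ the estimate \eqref{gl} holds with one constant for all $\Omega,t,F$ as in Theorem~\ref{main}\textup{(b)}, then \cH q holds.
\end{corollary}

\begin{corollary}\label{cons}
Let $1<p<q<\infty$ and $V\in A_\infty$.
\begin{enumerate}
\item If $q>n$, the conditions of cases 1--3 are all equivalent to \eqref{intro}.
\item They hold for every $q\in(p,\infty)$ if and only if, for each $d<n-1$,
\begin{equation}\label{frost}
V(Q)\le c(d)(\ell_Q/\ell_P)^dV(P)\qquad\text{for all $P$ and all }Q\in\D(P).
\end{equation}
\item If $V\in\B_\gamma$, the conditions of cases 1--3 hold for $q\le\gamma^*(p-1)$, and those of cases 1, 2 and 4 hold for $q\le p\gamma$.
\end{enumerate}
\end{corollary}

By (3), Theorem~\ref{main} contains the main theorem of \cite{LO2}. The criterion in (2) does not depend on $p$.

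\begin{remark}\label{ex}
The four conditions are different. Let $x=(x',x'')\in\R^k\times\R^{n-k}$ and $V=|x'|^{-\alpha}$ with $0<\alpha<k$. If $\alpha>p$, the exact ranges of $q>p$ in cases 1--4 are, respectively,
\[
q<k,\qquad q\le\frac{kp}\alpha,\qquad q<\frac{k(p-1)}{\alpha-1},\qquad q<\frac{kp}\alpha .
\]
If $\alpha<p$, the range in cases 1--3 is $q(\alpha-1)<k(p-1)$, which is no restriction when $\alpha\le1$. The computation is in Section~\ref{s31}.
\end{remark}

\begin{remark}
We do not treat $q<p$ or $V\notin A_\infty$, and necessity refers to estimates uniform in $t$. For one fixed $t$, regularity depends on numerical constants. For example, if $n\ge3$ and $\sigma>0$, then $|x|^\sigma$ solves $-\Delta u+t|x|^{-2}u=0$ with $t=\sigma(\sigma+n-2)$.
\end{remark}

\section{Preliminaries}\label{s3}

Constants $c$ may change from line to line. We write $M$ for the uncentered maximal operator over cubes, $M_{(p)}g=(M|g|^p)^{1/p}$, and $I_1g=|\cdot|^{1-n}*g$.

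\subsection{The conditions on the potential}\label{s31}
By \eqref{Ainf} the measure $V\,dx$ is doubling, so $\omega_{Q'}\approx\omega_Q$ if $Q'$ is a child of $Q$. The mean of $\omega_T^{p-1}$ over the $i$-th generation of $\D(Q)$ equals $2^{-ip}\omega_Q^{p-1}$. Jensen's inequality therefore gives
\begin{equation}\label{pack}
\sum_{T\in\D(Q)}|T|\,\omega_T^\beta\le c|Q|\,\omega_Q^\beta,\qquad\beta:=\min\{1,p-1\}.
\end{equation}
We shall also use the Morrey type condition
\begin{equation}
\Big(\fint_P\M_{P,\lambda}^q\Big)^{1/q}\le K\lambda/\ell_P\qquad\text{for all }P,\lambda.\tag{$\mathrm M_q$}
\end{equation}

\begin{lemma}\label{rel}
Let $q>p$. The following implications hold with control of the constants.
\begin{enumerate}
\item \cR q $\Rightarrow$ \cT q $\Rightarrow$ \cM q, and \cH q $\Rightarrow$ \cM q.
\item If $s>q$, then \cM s $\Rightarrow$ \cH q.
\item Each of \cR q and $V\in\B_{q/p}$ implies both \cH q and \cT q.
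\item If $q>n$, then \cM q $\Rightarrow$ \cR q.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\lambda\ge\omega_P$. Then
$\omega_P/\ell_P=(\omega_P(V)_P)^{1/p}\le(\lambda(V)_P)^{1/p}\le\lambda/\ell_P$.
For the last claim take a cut-off function as $\varphi$.

(2) If $q\ge n$, use the inequalities of H\"older and Sobolev. If $q<n$, we may assume $s\le n$. On $Q\in\D(P)$ we have $\M_{P,\lambda}\le\max\{\lambda/\ell_Q,\M_{Q,\lambda}\}$. Hence $(\fint_Q\M_{P,\lambda}^s)^{1/s}\le c\lambda/\ell_Q$ for these $Q$, and then for all cubes, since $\M_{P,\lambda}$ vanishes outside $P$ and $s\le n$. Now apply the Fefferman--Phong trace inequality \cite{Fe,CF}: if $1<q<s\le n$ and $(\fint_Q|w|^s)^{1/s}\le1/\ell_Q$ for all cubes, then $\|w\varphi\|_q\le c\|D\varphi\|_q$.

(3) By (1) and (2) it suffices to prove \cT s for some $s>q$. Assume \cR q, and let $\tau\ge\omega_P/\ell_P$. The set $\{\M_{P,\infty}>\tau\}$ is the union of the maximal $Q\in\D(P)$ with $\omega_Q/\ell_Q>\tau$. For these, $\omega_Q/\ell_Q\le c\tau$, and $\M_{P,\infty}=\M_{Q,\infty}$ on $Q$. Thus
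\[
\int_{\{\M_{P,\infty}>\tau\}}\M_{P,\infty}^q\le c\tau^q|\{\M_{P,\infty}>\tau\}|.
\]
Multiplying by $\tau^{\epsilon-1}$ and integrating, as in Gehring's lemma, gives \cR{q+\epsilon} for a small $\epsilon>0$. If instead $V\in\B_{q/p}$, then $V\in\B_{s/p}$ for some $s>q$. Since $\omega_Q/\ell_Q=(\omega_Q(V)_Q)^{1/p}$, we have $\M_{P,\lambda}^p\le\lambda M(V\chi_P)$, and \cT s follows from the maximal theorem.

(4) Let $\lambda=A\omega_P$ with $A\ge1$, and suppose $W(Q,P)\le\lambda$. By \cM q, the cube $T\supset Q$ of generation $j$ satisfies $\omega_T\le K\lambda2^{-j(1-n/q)}$. Also $\omega_T\le c^j\omega_P$. So every child $Q'$ of $Q$ satisfies
\[
W(Q',P)\le\lambda\sum_{j\ge0}\min\{c^j/A,\,c2^{-j(1-n/q)}\}\le\lambda
\]
if $A$ is a large constant. By induction $\M_{P,\lambda}=\M_{P,\infty}$, and \cM q gives \cR q.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cons}]
Part (1) is contained in Lemma~\ref{rel}. So is (3), once we note that $\M_{P,\infty}^{p-1}\le cI_1(V\chi_P)$ and that $I_1:L^\gamma\to L^{\gamma^*}$ for $1<\gamma<n$. For (2), restricting the integral in \cR q to $Q$ gives \eqref{frost} with $d=n-1-n(p-1)/q$. Conversely, assume \eqref{frost}, normalize $\ell_P=V(P)=1$, and put $s=q/(p-1)$. Then
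\[
\int_P\M_{P,\infty}^q\le\sum_{Q\in\D(P)}|Q|\big(\ell_Q^{1-n}V(Q)\big)^s\le c\sum_{i\ge0}2^{-i[1-(n-1-d)(s-1)]},
\]
which is finite if $d$ is close to $n-1$. (For $-\Delta+V$, growth conditions of the form \eqref{frost} go back to \cite{Sh2}.)
\end{proof}

\begin{proof}[Proof of Remark~\ref{ex}]
Case 4 is clear. By homogeneity we may take $\ell_P=1$. We may also assume that $P$ is within distance $1$ of $\{x'=0\}$, since otherwise $V$ is comparable to a constant on $P$. For $x\in Q$ we have $(V)_Q\approx(\ell_Q+|x'|)^{-\alpha}$. Hence $\M_{P,\infty}\approx|x'|^{-(\alpha-1)_+/(p-1)}$, which settles case 3. If $\alpha<p$, then $W(Q,P)\le c\omega_P$, so \cM q implies \cR q.

Let $\alpha>p$ and write $\lambda=\rho^{(p-\alpha)/(p-1)}$. If $x\in Q$ and $W(Q,P)\le\lambda$, the ancestor of $Q$ of side comparable to $\ell_Q+|x'|$ shows that $\ell_Q+|x'|\ge\rho/c$. Therefore
\[
\M_{P,\lambda}\le c(\rho+|x'|)^{-\frac{\alpha-1}{p-1}}\le c\lambda/|x'| .
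\]
This gives \cT{kp/\alpha} by integration, and \cH q for $q<k$ by Hardy's inequality in $\R^k$. On the other hand, for $P=[0,1)^n$ and small $\rho$, we have $\M_{P,\lambda}\ge\lambda/(c\rho)$ on $P\cap\{|x'|<\rho\}$. Letting $\rho\to0$ rules out \cT q for $q>kp/\alpha$, and \cH q for $q\ge k$. When $q=k$ one uses a logarithmic cut-off.
\end{proof}

\subsection{Estimates for equations without potential}
The first lemma is a special case of the Calder\'on--Zygmund estimate of \cite{LO1}, restated in \cite[Theorem 3.3]{LO2}.

\begin{lemma}\label{CZ}
For $q>p$ there is $\delta=\delta(n,p,q,L,\nu)>0$ with the following property. Let $\ba$ be $(\delta,R)$-vanishing, let $\Omega$ be $(\delta,R)$-Reifenberg flat, and let $y\in\overline\Omega$ and $\rho\le R/2$. If $w\in W^{1,p}(\Omega_{2\rho}(y))$ solves $\dv\ba(x,Dw)=0$ and vanishes on $\partial\Omega\cap B_{2\rho}(y)$, then
\[
\Big(\fint_{\Omega_\rho(y)}|Dw|^{2q}\Big)^{1/(2q)}\le c\Big(\fint_{\Omega_{2\rho}(y)}|Dw|^p\Big)^{1/p}.
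\]
\end{lemma}

This is the $\delta$ of Theorem~\ref{main}. The second lemma is a form of the upper bound of Kilpel\"ainen and Mal\'y.

\begin{lemma}\label{wolff}
Let $\bb$ be a Carath\'eodory field satisfying \eqref{mono} and $|\bb(x,\xi)|\le c|\xi|^{p-1}$. Let $B$ be a ball of radius $\varrho$ and $0\le g\in L^1(B)$. Suppose that $y\in W^{1,p}_0(B)\cap L^\infty$ satisfies $-\dv\bb(x,Dy)\le g$ against bounded nonnegative test functions in $W^{1,p}_0(B)$. Then
\[
y(x)\le c\int_0^{4\varrho}\Big(\rho^{p-n}\int_{B\cap B_\rho(x)}g\Big)^{\frac1{p-1}}\frac{d\rho}\rho\qquad\text{for a.e. }x\in B .
\]
\end{lemma}

\begin{proof}
Let $0\le v_m\in W^{1,p}_0(B)$ solve $-\dv\bb(x,Dv_m)=\min\{g,m\}$. For fields that are in addition $(p-1)$-homogeneous, the asserted bound for $v_m$ is \cite[Theorem 2.1]{PV}; if $p>n$ it follows directly from Morrey's inequality. The general case reduces to this one in a standard way. Where $Dv_m\ne0$ put
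\[
e=\frac{Dv_m}{|Dv_m|},\qquad h=\frac{\bb(x,Dv_m)}{|Dv_m|^{p-1}},\qquad\mathsf N=I-e\otimes e+\frac{h\otimes h}{h\cdot e},
\]
and elsewhere take $e=h=e_1$. The matrix $\mathsf N$ is symmetric, bounded and uniformly positive, and $\mathsf Ne=h$. So the homogeneous field $(\mathsf N\xi\cdot\xi/(h\cdot e))^{(p-2)/2}\mathsf N\xi$ agrees with $\bb$ at $\xi=Dv_m$.

By \eqref{mono}, $|\xi-\zeta|^p\le\epsilon|\xi|^p+c(\epsilon)(\bb(x,\xi)-\bb(x,\zeta))\cdot(\xi-\zeta)$ for every $\epsilon>0$. Testing with $(y-v_m)_+$ gives
\[
\int_B|D(y-v_m)_+|^p\le\epsilon\int_B|Dy|^p+c(\epsilon)\|y\|_\infty\int_B(g-m)_+ .
\]
Hence $(y-v_m)_+\to0$ in $L^p$, and the bound passes to $y$.
\end{proof}

\subsection{Auxiliary lemmas}
From here to the end of Section~\ref{s6} we replace $V$ by $tV$, so that $t=1$. The function $u$ is a weak solution of \eqref{eq}, and $u$ and $F$ are extended by zero. Let $p_0=\max\{1,np/(n+p)\}<p$. We need a variant of the Fefferman--Phong inequalities of \cite{AB,LO2}.

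\begin{lemma}\label{FP}
For every cube $Q$,
\[
\min\{\ell_Q^{-1},(V)_Q^{1/p}\}\Big(\fint_Q|u|^p\Big)^{1/p}\le c\Big(\fint_Q\Phi^{p_0}\Big)^{1/p_0}.
\]
\end{lemma}

\begin{proof}
By \eqref{Ainf}, the set $E=Q\cap\{V\ge(V)_Q/c\}$ has measure at least $|Q|/2$ for a suitable $c$. The Sobolev--Poincar\'e inequality gives
$(\fint_Q|u|^p)^{1/p}\le c\ell_Q(\fint_Q|Du|^{p_0})^{1/p_0}+\fint_E|u|$,
and $\fint_E|u|\le c(V)_Q^{-1/p}\fint_Q\Phi$.
\end{proof}

\begin{lemma}\label{geh}
Assume \eqref{dens}. There is $q_0=q_0(n,p,q,L,\nu,c_V,\theta)\in(p,q]$ such that, for every ball $B$, $F\in L^q(B)$ implies $\Phi\in L^{q_0}_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
Let $\ell_Q\le R$. Put $m=(u)_{2Q}$ if $2Q\subset\Omega$ and $\omega_{2Q}\le1$, and $m=0$ otherwise. Test \eqref{eq} with $(u-m)\eta^p$, where $\eta$ is a cut-off between $Q$ and $2Q$. Since $|u|^{p-2}u(u-m)\ge\frac12|u|^p-c|m|^p$, we obtain
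\[
\fint_Q\Phi^p\le c\ell_Q^{-p}\fint_{2Q}|u-m|^p+c(V)_{2Q}|m|^p+c\fint_{2Q}|F|^p .
\]
The first two terms on the right are at most $c(\fint_{4Q}\Phi^{p_0})^{p/p_0}$. If $2Q\subset\Omega$, this follows from the Sobolev--Poincar\'e inequality and Lemma~\ref{FP}. Otherwise $u$ vanishes on a fixed portion of $4Q$ by \eqref{dens}, and the Sobolev--Poincar\'e inequality suffices. Gehring's lemma \cite[Chapter 6]{Gi} completes the proof.
\end{proof}

\section{Decay estimates}\label{s4}

No regularity of $\ba(\cdot,\xi)$ or $\partial\Omega$ is used in this section. For $k\ge0$ let $u_k=(|u|-k)_+$. For a cube $Q$ define
\[
f_Q=\Big(\fint_{19Q}|F|^p\Big)^{1/p},\qquad
S_Q=\min\big\{k\ge0:\ \|u_k\|_{L^p(9Q)}\le2\ell_Q\|F\|_{L^p(19Q)}\big\}.
\]
The number $S_Q$ is a substitute for the supremum of $|u|$, which may be infinite. In the proofs of this section we rescale so that $\ell_Q=1$; then $V(Q)=\omega_Q^{p-1}$.

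Testing \eqref{eq} with $\operatorname{sign}(u)u_k\eta^p$, for a cut-off function $\eta$, gives
\begin{equation}\label{cac}
\int\eta^p\big(|Du_k|^p+V|u|^{p-1}u_k\big)\le c\int u_k^p|D\eta|^p+c\int\eta^p|F|^p .
\end{equation}
Let $5\le\sigma<\tau\le9$ and $E\subset\sigma Q$. By \eqref{cac} and the embedding $W^{1,p}_0(9Q)\subset L^{np/(n-1)}$,
\begin{equation}\label{sob}
\|u_k\|_{L^p(E)}\le c|E|^{\frac1{np}}\Big(\frac{\|u_k\|_{L^p(\tau Q)}}{\tau-\sigma}+\|F\|_{L^p(9Q)}\Big).
\end{equation}

\begin{lemma}\label{DG}
If $Q'$ is a child of $Q$ and $k\ge0$, then $S_{Q'}\le k+c(\fint_{6Q}u_k^p)^{1/p}$. In particular, for every cube $Q$,
\begin{equation}\label{Sup}
S_Q\le k+c\Big(\fint_{19Q}u_k^p\Big)^{1/p}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. For $d>0$ put $k_j=k+(1-2^{-j})d$ and $X_j=\|u_{k_j}\|_{L^p((5+2^{-j})Q)}$. This sequence is nonincreasing, and we may assume $X_0>0$. Chebyshev's inequality and \eqref{sob} yield
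\[
X_{j+1}\le c(2^jX_j/d)^{1/n}\big(2^jX_j+\|F\|_{L^p(9Q)}\big).
\]
If $X_j>\|F\|_{L^p(9Q)}$ for all $j$, then $X_{j+1}\le c4^jd^{-1/n}X_j^{1+1/n}$, so $X_j\to0$ when $d$ is a large constant times $X_0$. With this $d$ we have in any case $\|u_{k+d}\|_{L^p(5Q)}\le\|F\|_{L^p(9Q)}$. Since $9Q'\subset5Q$, $9Q\subset19Q'$ and $2\ell_{Q'}=1$, we conclude that $S_{Q'}\le k+d$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{decay}
There is $c_0>0$ such that, for every cube $Q$ and every child $Q'$ of $Q$,
\[
S_{Q'}\le(1+c_0\omega_Q)^{-2}S_Q+c\,\ell_Qf_Q .
\]
\end{lemma}

\begin{proof}
Write $S,\omega,f$ for $S_Q,\omega_Q,f_Q$, so that $\|u_S\|_{L^p(9Q)}\le cf$. Let $d=\epsilon\min\{\omega,1\}S$, with $\epsilon\le1/4$ to be fixed. We first show that
\begin{equation}\label{small}
S_{Q'}\le S-d/2+cf .
\end{equation}
If $d\le f$, this follows from Lemma~\ref{DG} with $k=S$. Let $d>f$. Then $\|u_{S-2d}\|_{L^p(9Q)}\le cd$. For $E=6Q\cap\{|u|>S-d\}$, inequality \eqref{cac} with $k=S-2d$ gives
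\[
(S/2)^{p-1}d\,V(E)\le cd^p,\qquad\text{and so}\qquad V(E)\le c\epsilon^{p-1}V(Q).
\]
By \eqref{Ainf}, $|E|\le c\epsilon^{\theta(p-1)}$. Now \eqref{sob} and Lemma~\ref{DG}, both with $k=S-d$, yield $S_{Q'}\le S-d+c\epsilon^{\theta(p-1)/(np)}d$. A small $\epsilon$ gives \eqref{small}.

Next let $\omega\ge1$ and $6\le\sigma<\tau\le9$. The set $E=\sigma Q\cap\{V<\omega^{(p-1)/2}\}$ satisfies $V(E)\le c\omega^{-(p-1)/2}V(Q)$, and hence $|E|\le c\omega^{-\theta(p-1)/2}$. We use \eqref{sob} on $E$ and \eqref{cac} on $\sigma Q\setminus E$, both with $k=0$. This gives
\[
\|u\|_{L^p(\sigma Q)}\le c\omega^{-\vartheta}\big((\tau-\sigma)^{-1}\|u\|_{L^p(\tau Q)}+f\big)
\]
for some $\vartheta=\vartheta(n,p,\theta)>0$. Iterate this $\lceil3/\vartheta\rceil$ times between $6Q$ and $9Q$. Since $\|u\|_{L^p(9Q)}\le c(S+f)$, Lemma~\ref{DG} with $k=0$ gives $S_{Q'}\le c\omega^{-3}S+cf$.

Choose $\Lambda\ge1$ so that $c\omega^{-3}\le(1+\omega)^{-2}$ for $\omega\ge\Lambda$. Using \eqref{small} for $\omega\le\Lambda$, we obtain the lemma with $c_0=\epsilon/(4\Lambda)$.
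\end{proof}

The effect of the potential and the data on the gradient at the scale of $Q$ is measured by
\[
G_Q=\min\{\omega_Q,1\}\frac{S_Q}{\ell_Q}+f_Q .
\]

\begin{lemma}\label{G}
For every cube $Q$,
\begin{align}
\min\{\ell_Q^{-1},(V)_Q^{1/p}\}S_Q&\le c\Big(\fint_{19Q}\Phi^p\Big)^{1/p},\label{G1}\\
G_Q&\le c\Big(\fint_{19Q}|Du|^p\Big)^{1/p}+cf_Q .\label{G2}
\end{align}
If $\omega_Q\ge1$, then $\fint_Q\Phi^p\le cG_Q^p$. If $\omega_Q\le1$, then
\begin{equation}\label{G3}
\fint_{5Q}V|u|^{p-1}u_{S_Q}\le cf_Q^p,\qquad\ell_Q\fint_{5Q}V|u|^{p-1}\le cG_Q^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{G1} follows from \eqref{Sup} and Lemma~\ref{FP}. For \eqref{G2}, let $m=|(u)_{19Q}|$ and $X=(\fint_{19Q}|Du|^p)^{1/p}+f_Q$, and let $Q'$ be a child of $Q$. Poincar\'e's inequality gives $S_Q\le m+cX$ by \eqref{Sup}, and $m\le S_{Q'}+cX$ by the definition of $S_{Q'}$. Lemma~\ref{decay} then gives $S_Q\le(1+c_0\omega_Q)^{-2}S_Q+cX$, which implies \eqref{G2}.

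The bound for $\omega_Q\ge1$ is \eqref{cac} with $k=0$, and the first bound in \eqref{G3} is \eqref{cac} with $k=S_Q$. The latter shows that the integral of $V|u|^{p-1}$ over $5Q\cap\{|u|>S_Q+f_Q\}$ is at most $cf_Q^{p-1}$. Over the rest of $5Q$ it is at most $c\omega_Q^{p-1}(S_Q+f_Q)^{p-1}$.
\end{proof}

\section{Comparison estimates}\label{s5}

In this section and the next we assume the hypotheses of Theorem~\ref{main}(a). In cases 1--3 put $q_1=2q$. In case 4 fix $q_1\in(q,2q]$ with $V\in\B_{q_1/p}$.

\begin{lemma}\label{comp}
Let $\ell_Q\le R/2$, $\lambda>0$, $0<\epsilon<1$ and $N\ge1$. If $\fint_{19Q}U^p\le2^n\lambda^p$ and $G_Q\le\epsilon\lambda$, then
\[
|Q\cap\{U>N\lambda\}|\le c\big(N^{-q_1}+\epsilon^{(p-1)/2}\big)|Q| .
\]
\end{lemma}

\begin{proof}
If $\omega_Q\ge1$, use Lemma~\ref{G} and Chebyshev's inequality. Let $\omega_Q<1$ and $\ell=\ell_Q$.

We first estimate the level set of $|Du|$. Cover $Q\cap\Omega$ by $c(n)$ balls $B_\ell(y)$ with $y\in Q\cap\Omega$. Fix one of them and put $O=\Omega_{2\ell}(y)\subset5Q$. Let $w\in u+W^{1,p}_0(O)$ solve $\dv\ba(x,Dw)=0$. Then $\int_O|Dw|^p\le c\int_O|Du|^p\le c\lambda^p|Q|$. By Lemma~\ref{CZ} and \eqref{dens},
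\[
|\Omega_\ell(y)\cap\{|Dw|>N\lambda/2\}|\le cN^{-2q}|Q| .
\]
Let $k=\epsilon^{-(p-1)/2}\ell\lambda$. Poincar\'e's inequality gives
\[
|O\cap\{|u-w|\ge k\}|\le c\epsilon^{p(p-1)/2}|Q| .
\]
Test both equations with the truncation of $u-w$ at the heights $\pm k$. By \eqref{G3},
\begin{align*}
&\int_{O\cap\{|u-w|<k\}}(\ba(x,Du)-\ba(x,Dw))\cdot D(u-w)\\
&\qquad\le k\int_OV|u|^{p-1}+\int_O|F|^{p-1}|D(u-w)|\le c\epsilon^{(p-1)/2}\lambda^p|Q| .
\end{align*}
Where $|Du|>N\lambda$ and $|Dw|\le N\lambda/2$, the first integrand is at least $\lambda^p/c$ by \eqref{mono}. The last three estimates therefore prove the claim for $|Du|$.

In case 4 we have $\Phi\le|Du|+V^{1/p}S_Q+V^{1/p}u_{S_Q}$. By \eqref{G1}, $(V)_Q^{1/p}S_Q\le c\lambda$, so $V\in\B_{q_1/p}$ gives $\fint_Q(V^{1/p}S_Q)^{q_1}\le c\lambda^{q_1}$. By \eqref{G3}, $\fint_QVu_{S_Q}^p\le c(\epsilon\lambda)^p$. Chebyshev's inequality finishes the proof.
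\end{proof}

\section{$L^q$-estimates}\label{s6}

By Lemma~\ref{rel}, \cH q and \cM q hold in all four cases, and \cT q holds in cases 2--4.

\subsection{A dyadic Hardy inequality}
For a cube $P$, a number $\lambda>0$ and $0\le h\in L^q(P)$, define
\[
\mathcal K_\lambda h(x)=\sup_{x\in Q\in\D(P)}\frac{\omega_Q}{\ell_Q}\sum_{\substack{T\in\D(P),\ T\supset Q\\ W(Q,T)\le\lambda}}\ell_T(h)_T .
\]

\begin{lemma}\label{hardy}
We have $\|\mathcal K_\lambda h\|_{L^q(P)}\le c\lambda\|h\|_{L^q(P)}$.
\end{lemma}

\begin{proof}
Put $\Sigma_Q=W(Q,P)$ and $\Sigma_Q^-=\Sigma_Q-\omega_Q$. For integers $j\ge-1$ let
\[
\mathcal F_j=\{Q\in\D(P):\ j\lambda\le\Sigma_Q^-,\ \Sigma_Q\le(j+2)\lambda\}.
\]
For each maximal cube $A$ of $\mathcal F_j$, let $\mathcal Z_{j,A}$ be the family of maximal $Z\in\D(A)$ with $\Sigma_Z>(j+2)\lambda$, and let $E_{j,A}=A\setminus\bigcup\mathcal Z_{j,A}$. Define $h_{j,A}$ to be $h$ on $E_{j,A}$, $(h)_Z$ on each $Z\in\mathcal Z_{j,A}$, and zero outside $A$.

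Let $Q\ni x$ give a nonempty sum in the definition of $\mathcal K_\lambda h$, and choose $j$ with $(j+1)\lambda<\Sigma_Q\le(j+2)\lambda$. All cubes $T$ in that sum, including $Q$, belong to $\mathcal F_j$ and lie in one maximal cube $A$. Moreover $W(Q,A)\le2\lambda$ and $(h)_T=(h_{j,A})_T$. Since $\sum_{T\ni x}\ell_T^{1-n}\chi_T(y)\le c|x-y|^{1-n}$, it follows that
\[
\mathcal K_\lambda h\le c\sup_{j,A}\M_{A,2\lambda}\,I_1h_{j,A}.
\]
Apply \cH q on $A$ to $\varphi=\eta I_1h_{j,A}$, where $\eta$ is a cut-off between $A$ and $2A$. Young's convolution inequality and the boundedness of the Riesz transforms give $\|D\varphi\|_q\le c\|h_{j,A}\|_q$. Thus
\begin{equation}\label{cor}
\int_P(\mathcal K_\lambda h)^q\le c\lambda^q\sum_{j,A}\Big(\int_{E_{j,A}}h^q+\sum_{Z\in\mathcal Z_{j,A}}|Z|(h)_Z^q\Big).
\end{equation}

If $x\in E_{j,A}$, then $\sum_{Q\ni x}\omega_Q\in[j\lambda,(j+2)\lambda]$. So each point lies in at most three of the sets $E_{j,A}$. The parent of any $Z\in\mathcal Z_{j,A}$ belongs to $\mathcal F_j$. So each $Z$ occurs at most three times in \eqref{cor}, and $\omega_Z\le c\lambda$.

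Let $\mathcal Z$ be the family of all these cubes $Z$. Each interval $[\Sigma_Z^-,\Sigma_Z)$ contains a multiple of $\lambda$. If $Z'\subsetneq Z$ both belong to $\mathcal Z$, their intervals are disjoint, and hence $W(Z',Z)>\lambda$. As $\beta\le1$, this gives $\sum_{Z'\subset T\subset Z}(\omega_T/\lambda)^\beta\ge1$. Applying this to consecutive cubes of $\mathcal Z$ containing a given point, we find
\[
\sum_{Z'\in\mathcal Z,\ Z'\subset Z}\chi_{Z'}\le\chi_Z+2\sum_{T\in\D(Z)}(\omega_T/\lambda)^\beta\chi_T .
\]
By \eqref{pack}, $\sum_{Z'\subset Z}|Z'|\le c|Z|$ for each $Z\in\mathcal Z$. The dyadic Carleson embedding theorem now gives $\sum_{Z\in\mathcal Z}|Z|(h)_Z^q\le c\int_Ph^q$, and the lemma follows from \eqref{cor}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
By translation and scaling we take $x_0=0$ and $r=1$, so that $R\ge4$. We may assume that
\[
\Gamma:=\|Y\|_{L^p(B_4)}^q+\|F\|_{L^q(B_4)}^q<\infty .
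\]
Let $P$ be any cube with $38P\subset B_3$, and put $m=q+nq/p$.

\medskip\noindent\emph{Step 1. Estimate of the comparison errors.}
Let $G^*=\sup\{G_Q\chi_Q:Q\in\D(P),\,Q\ne P\}$ and $h=M_{(p)}(F\chi_{19P})$. Then $f_T\le h$ on $T$ for every $T\in\D(P)$. Along a chain of children $P=Q_0\supset\dots\supset Q_l=Q$ with $l\ge1$, Lemma~\ref{decay} gives
\[
S_Q\le S_P\prod_{i=0}^{l-1}(1+c_0\omega_{Q_i})^{-2}+c\sum_{j=0}^{l-1}\ell_{Q_j}f_{Q_j}\prod_{i=j+1}^{l-1}(1+c_0\omega_{Q_i})^{-2}.
\]
We have $\prod(1+c_0\omega_{Q_i})\ge1+c_0\sum\omega_{Q_i}$, and consecutive $\omega_{Q_i}$ are comparable. Hence the first product is at most $c(1+W(Q,P))^{-2}$, and for $j\le l-2$ the second is at most $c(1+W(Q,Q_j))^{-2}$. The term $j=l-1$ contributes at most $ch$ to $G_Q$ on $Q$. Since $(1+W)^{-2}\le c\sum_{i\ge0}4^{-i}\chi_{\{W\le2^i\}}$, we obtain
\[
G^*\le ch+c\sum_{i\ge0}4^{-i}\big(\mathcal K_{2^i}h+S_P\M_{P,2^i}\big).
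\]
Lemma~\ref{hardy} and the maximal theorem yield
\[
\Big(\fint_P(G^*)^q\Big)^{1/q}\le c\Big(\fint_{19P}|F|^q\Big)^{1/q}+cS_PJ,\qquad
J=\sum_{i\ge0}4^{-i}\Big(\fint_P\M_{P,2^i}^q\Big)^{1/q}.
\]
By \cM q we always have $J\le c/\ell_P$. Under \cT q also $J\le c(V)_P^{1/p}$, and under \cR q also $J\le c\omega_P/\ell_P$. We bound $S_PJ$ by \eqref{Sup} with $k=0$ in case 1, by \eqref{G1} in cases 2 and 4, and by \eqref{G2} in case 3. Since $\ell_P\le1$, in each case
\begin{equation}\label{Gq}
\ell_P^m\int_P(G^*)^q\le c\Gamma .
\end{equation}

\medskip\noindent\emph{Step 2. Level sets.}
Let $\lambda>\lambda_0:=(\fint_{19P}U^p)^{1/p}$. The maximal cubes $Q\in\D(P)$ with $\fint_{19Q}U^p>\lambda^p$ cover almost all of $P\cap\{U>\lambda\}$, and they lie in $\{M_{(p)}(U\chi_{19P})>\lambda\}$. They differ from $P$, and maximality gives $\fint_{19Q}U^p\le2^n\lambda^p$. Each of them either lies in $\{G^*>\epsilon\lambda\}$ or satisfies the hypotheses of Lemma~\ref{comp}. Therefore
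\begin{equation}\label{lev}
\begin{split}
|P\cap\{U>N\lambda\}|&\le c\big(N^{-q_1}+\epsilon^{\frac{p-1}2}\big)|\{M_{(p)}(U\chi_{19P})>\lambda\}|\\
&\quad+|\{G^*>\epsilon\lambda\}| .
\end{split}
\end{equation}

\medskip\noindent\emph{Step 3. Integration.}
With $q_0$ from Lemma~\ref{geh} and $k\ge1$, put $\Psi(s)=\min\{s^q,k^{q-q_0}s^{q_0}\}$. Then $\Psi(U)\in L^1(B_3)$ and $\Psi(Ns)\le N^q\Psi(s)$. Since $q_0>p$, we also have $\int_0^{2s}\lambda^{-p}\,d\Psi(\lambda)\le cs^{-p}\Psi(s)$. Together with the weak type bound $|\{M_{(p)}g>\lambda\}|\le c\lambda^{-p}\int_{\{g>\lambda/2\}}g^p$, this gives $\int\Psi(M_{(p)}g)\le c\int\Psi(g)$ for $g\ge0$, uniformly in $k$. Integrating \eqref{lev} against $d\Psi(\lambda)$, we get
\[
\int_P\Psi(U)\le cN^q\big(N^{-q_1}+\epsilon^{\frac{p-1}2}\big)\int_{19P}\Psi(U)+N^q|P|\lambda_0^q+\frac{N^q}{\epsilon^q}\int_P(G^*)^q .
\]
Choose $N$ large and then $\epsilon$ small, so that the first coefficient is at most $\eta_0:=2^{-m-1}38^{-n}$. By \eqref{Gq} and $U\le Y$,
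\[
\ell_P^m\int_P\Psi(U)\le\eta_0\,\ell_P^m\int_{19P}\Psi(U)+c\Gamma .
\]

\medskip\noindent\emph{Step 4. Absorption.}
We argue as in \cite{Si}. Let $X<\infty$ be the supremum of $\ell_P^m\int_P\Psi(U)$ over all $P$ with $38P\subset B_3$. The cube $19P$ is the union of $38^n$ cubes $P'$ of side $\ell_P/2$, and each satisfies $38P'\subset38P$. Hence $X\le X/2+c\Gamma$. Covering $B_1$ by finitely many admissible cubes of a fixed size and letting $k\to\infty$, we obtain $\int_{B_1}U^q\le c\Gamma$. By \eqref{dens}, this is \eqref{loc}.\qed

\subsection{The global estimate}\label{s63}
Testing \eqref{eq} with $u$ gives $\|\Phi\|_p\le c\|F\|_p$, and then $\|u\|_p\le c\operatorname{diam}(\Omega)\|F\|_p$. Cover $\overline\Omega$ by balls of radius $R/4$ centered in $\overline\Omega$, whose number is controlled by $\operatorname{diam}(\Omega)/R$. Summing \eqref{loc} gives $\|U\|_{L^q(\Omega)}\le c\|F\|_{L^q(\Omega)}$. This proves the direct statements of Corollary~\ref{glob}.

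\section{Necessity of the conditions}\label{s7}

We now restore the parameter $t$; the quantities $\omega_Q$ and $\M_{P,\lambda}$ refer to $V$ itself. The field $\ba$ satisfies only \eqref{str}. Fix a cube $P$, and let $B$ be the concentric ball of radius $\varrho=\sqrt n\,\ell_P/\kappa$. Then the interior of $2P$ lies in $\kappa B$. For Corollary~\ref{glob} take $\kappa=1/8$. Constants may depend on $\kappa$, but not on $P$, $t$ or $\lambda$.

\subsection{Solutions with a prescribed profile}

\begin{lemma}\label{test}
Let $\varphi$ be Lipschitz with compact support in $B$, let $0\le\varphi\le1$, and let $t>0$. There is $y\in W^{1,p}_0(B)$ with $0\le y\le1$ such that $u=\varphi-y$ solves \eqref{eq} in $B$ for some $F$ with $|F|\le c|D\varphi|$, and
\begin{equation}\label{en}
\int_B|D\min\{y,k\}|^p\le ck\,tV(B)\qquad\text{for all }k>0 .
\end{equation}
Moreover, there is a constant $\epsilon>0$, independent of $\varphi$, such that if $\lambda\ge\omega_P$ and $t=(\epsilon/\lambda)^{p-1}$, then $t\varrho^p(V)_B\le1$ and
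\begin{equation}\label{low}
\int_{P\cap\{\varphi=1\}}\M_{P,\lambda}^q\le c\lambda^q\int_P\big(|Du|^q+|D\varphi|^q\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} Let $\epsilon_0=\nu/(2L)$, and define
\[
\sigma(x,\xi)=\min\{|D\varphi(x)|,\epsilon_0|\xi|\}\frac{D\varphi(x)}{|D\varphi(x)|},\qquad
\bb(x,\xi)=-\ba\big(x,\sigma(x,\xi)-\xi\big),
\]
with $\sigma=0$ where $D\varphi=0$. The map $\sigma(x,\cdot)$ is $\epsilon_0$-Lipschitz, and $|\sigma-\xi|\approx|\xi|$. So $|\bb|\le c|\xi|^{p-1}$. Along a segment $\xi_s=\xi_0+se$, \eqref{str} gives
\[
\frac d{ds}\bb(x,\xi_s)\cdot e\ge(\nu-L\epsilon_0)|\sigma-\xi_s|^{p-2}|e|^2\ge c^{-1}|\xi_s|^{p-2}|e|^2\quad\text{for a.e. }s .
\]
Thus $\bb$ satisfies \eqref{mono}. By monotone operator theory there is $y\in W^{1,p}_0(B)\cap L^p(B,V\,dx)$ with
\begin{equation}\label{y}
-\dv\bb(x,Dy)=tV|\varphi-y|^{p-2}(\varphi-y).
\end{equation}
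Testing with $y_-$ and $(y-1)_+$ shows that $0\le y\le1$. Hence $|u|\le1$, and the right-hand side of \eqref{y} is at most $tV$. Testing with $\min\{y,k\}$ gives \eqref{en}.

By \eqref{y}, $u$ solves \eqref{eq} with $|F|^{p-2}F=\ba(x,Du)+\bb(x,Dy)$. Where $\epsilon_0|Dy|\ge|D\varphi|$ we have $\bb(x,Dy)=-\ba(x,Du)$, so $F=0$. Elsewhere $|Du|+|Dy|\le c|D\varphi|$. Thus $|F|\le c|D\varphi|$.

\emph{Step 2. The lower bound.} Let $t=(\epsilon/\lambda)^{p-1}$ with $\epsilon<1$. By doubling, $t\varrho^p(V)_B\le c\epsilon^{p-1}\le1$ for small $\epsilon$. Lemma~\ref{wolff} and doubling also give
\[
y\le c\frac\epsilon\lambda\sum_{T\in\D(P)}\omega_T\chi_T\qquad\text{a.e. in }P .
\]
Let $Q\in\D(P)$ satisfy $W(Q,P)\le\lambda$. On $Q$, the cubes $T\supset Q$ contribute at most $c\epsilon$. Applying \eqref{pack} to the cubes $T\subset Q$, we get $\fint_Qy^\beta\le c\epsilon^\beta$.

Let $x\in Q$ with $\varphi(x)=1$. Then $\fint_Q(1-\varphi)\le c\ell_QM(|D\varphi|\chi_P)(x)$. If $\fint_Q(1-\varphi)>\epsilon$, it follows that
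\[
\frac{\omega_Q}{\ell_Q}\le\frac\lambda{\ell_Q}\le\frac{c\lambda}\epsilon M(|D\varphi|\chi_P)(x).
\]
Otherwise the set $E=Q\cap\{u<1/2\}$ has measure at most $c\epsilon^\beta|Q|$, and \eqref{Ainf} gives $V(E)\le c\epsilon^{\beta\theta}V(Q)$. Test \eqref{y} with a cut-off $\eta$ between $\frac12Q$ and $Q$. If $\epsilon$ is a small enough constant, then
\[
\frac c{\ell_Q}\int_Q|Dy|^{p-1}\ge t\int V|u|^{p-2}u\,\eta\ge t\big(2^{1-p}V(\tfrac12Q)-2V(E)\big)\ge\frac tcV(Q).
\]
Hence $\omega_Q/\ell_Q\le c(\lambda/\epsilon)M_{(p)}(|Dy|\chi_P)(x)$. With $\epsilon$ now fixed, we have shown that
\[
\M_{P,\lambda}\le c\lambda M_{(p)}\big((|Du|+|D\varphi|)\chi_P\big)\qquad\text{on }P\cap\{\varphi=1\}.
\]
Since $q>p$, this implies \eqref{low}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b) and of the converse in Corollary \ref{glob}}
We may assume $\lambda\ge\omega_P$, and we take $t=(\epsilon/\lambda)^{p-1}$.

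\medskip\noindent\emph{Condition \cH q.}
In each of the four cases, the covering argument of Section~\ref{s63}, with $r=\kappa\varrho$, gives \eqref{gl} in $B$ with a uniform constant. So it suffices to assume \eqref{gl}. By Lemma~\ref{test},
\[
\int_{P\cap\{\varphi=1\}}\M_{P,\lambda}^q\le c\lambda^q\int_B|D\varphi|^q .
\]
We use Maz'ya's truncation \cite{Ma}. For $\psi\in C_0^\infty(2P)$, apply this inequality to $\varphi_j=\min\{1,(2^{-j}|\psi|-1)_+\}$, $j\in\mathbb Z$. Then
\begin{align*}
\int_P\M_{P,\lambda}^q|\psi|^q&\le\sum_j2^{(j+2)q}\int_{P\cap\{\varphi_j=1\}}\M_{P,\lambda}^q\\
&\le c\lambda^q\sum_j\int_{\{2^j<|\psi|<2^{j+1}\}}|D\psi|^q\le c\lambda^q\int|D\psi|^q .
\end{align*}
By density and Fatou's lemma, \cH q holds. This settles case 1 and Corollary~\ref{glob}.

\medskip
For the other cases take $\varphi=1$ on $\frac12B$. On that ball $F=0$ and $Du=-Dy$. By \eqref{low}, by \eqref{en} with $k=1$, and by $|u|\le1$,
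\begin{equation}\label{two}
\Big(\fint_P\M_{P,\lambda}^q\Big)^{1/q}\le c\lambda\Big(\fint_{\kappa B}|Du|^q\Big)^{1/q},\qquad
\fint_{\frac12B}\Phi^p\le ct(V)_P .
\end{equation}

\medskip\noindent\emph{Case 2.}
Combining \eqref{two} with \eqref{loc} on $\kappa B$ gives
\[
\Big(\fint_P\M_{P,\lambda}^q\Big)^{1/q}\le c\lambda\big(t(V)_P\big)^{1/p}\le c\big(\lambda(V)_P\big)^{1/p},
\]
which is \cT q.

\medskip\noindent\emph{Case 3.}
Here \eqref{loc} is a reverse H\"older inequality for $|Dy|$ on all balls of radius at most $\kappa\varrho$ whose fourfold dilates lie in $\frac12B$. By the usual interpolation and absorption argument \cite[Chapter 6]{Gi}, the exponent $p$ on its right-hand side may be replaced by any $s>0$. With $s=(p-1)/2$ we get
\[
\Big(\fint_{\kappa B}|Dy|^q\Big)^{1/q}\le c\Big(\fint_B|Dy|^s\Big)^{1/s}.
\]
We bound the right-hand side by truncation, as in \cite{BG}. For $\tau>0$ and $k=\varrho\tau$, \eqref{en} and Poincar\'e's inequality give
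\[
|\{|Dy|>\tau\}|\le|\{y\ge k\}|+\tau^{-p}\int_B|D\min\{y,k\}|^p\le c\varrho\,tV(B)\,\tau^{1-p}.
\]
Hence $(\fint_B|Dy|^s)^{1/s}\le c(t\varrho(V)_B)^{1/(p-1)}\le c\omega_P/(\lambda\ell_P)$. By \eqref{two}, $(\fint_P\M_{P,\lambda}^q)^{1/q}\le c\omega_P/\ell_P$. Letting $\lambda\to\infty$ gives \cR q.

\medskip\noindent\emph{Case 4.}
By \eqref{loc} and \eqref{two}, after cancelling $t$,
\[
\Big(\fint_PV^{q/p}(1-y)^q\Big)^{p/q}\le c(V)_P .
\]
As $t\to0$ we have $y\to0$ in $W^{1,p}_0(B)$ by \eqref{en}. Fatou's lemma gives $V\in\B_{q/p}$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AB} Auscher, P. and Ben Ali, B., \textit{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier \textbf{57} (2007), 1975--2013.

\bibitem{BG} Boccardo, L. and Gallou\"et, T., \textit{Nonlinear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

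\bibitem{CP} Caffarelli, L. A. and Peral, I., \textit{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{CF} Chiarenza, F. and Frasca, M., \textit{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. \textbf{108} (1990), 407--409.

\bibitem{DM} Dal Maso, G. and Mosco, U., \textit{Wiener criteria and energy decay for relaxed Dirichlet problems}, Arch. Rational Mech. Anal. \textbf{95} (1986), 345--387.

\bibitem{Fe} Fefferman, C., \textit{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{Gi} Giusti, E., \textit{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{Gr} Grafakos, L., \textit{Modern Fourier analysis}, 2nd ed., Springer, 2009.

\bibitem{HW} Hedberg, L. I. and Wolff, T. H., \textit{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), 161--187.

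\bibitem{KM} Kilpel\"ainen, T. and Mal\'y, J., \textit{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. \textbf{172} (1994), 137--161.

\bibitem{LO1} Lee, M. and Ok, J., \textit{Nonlinear Calder\'on--Zygmund theory involving dual data}, Rev. Mat. Iberoam. \textbf{35} (2019), 1053--1078.

\bibitem{LO2} Lee, M. and Ok, J., \textit{Interior and boundary $W^{1,q}$-estimates for quasi-linear elliptic equations of Schr\"odinger type}, arXiv:1912.06283.

\bibitem{LO3} Lee, M. and Ok, J., \textit{$L^q$-regularity for nonlinear elliptic equations with Schr\"odinger-type lower order terms}, arXiv:2108.13779.

\bibitem{Ma} Maz'ya, V., \textit{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem{PV} Phuc, N. C. and Verbitsky, I. E., \textit{Quasilinear and Hessian equations of Lane--Emden type}, Ann. of Math. \textbf{168} (2008), 859--914.

\bibitem{Sh1} Shen, Z., \textit{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

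\bibitem{Sh2} Shen, Z., \textit{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. \textbf{167} (1999), 521--564.

\bibitem{Si} Simon, L., \textit{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{TNN} Tran, M.-P., Nguyen, T.-N. and Nguyen, G.-B., \textit{Lorentz gradient estimates for a class of elliptic $p$-Laplacian equations with a Schr\"odinger term}, arXiv:2009.12527.

\bibitem{TTD} Truong, L. X., Trong, N. N. and Do, T. D., \textit{Calder\'on--Zygmund estimates for Schr\"odinger equations revisited}, Math. Model. Anal. \textbf{30} (2025), 224--232.

\bibitem{WYY} Wang, Y., Yan, L. and Yang, Y., \textit{Riesz transforms, maximal operators and weights for Schr\"odinger operators with certain potentials}, arXiv:2612.42701.

\end{thebibliography}

\end{document}
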